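\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{On integrability of the Hirota-Kimura type discretization
of the Clebsch system in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrera, Pfadler and Suris proved, with computer assistance, that the Hirota-Kimura type discretization of the Clebsch system on $e(3)^*$ has four independent integrals, and that its orbits lie on four quadrics. We treat the Clebsch system on $e(n)^*$ for all $n\ge3$. The discrete system has two integrals in every dimension, and on their level sets it takes a simple normal form. We deduce that for every $n$ there is an invariant variety of dimension $2n-1$ on which the map is completely integrable: it has $n$ independent integrals, its orbits lie on $n+\binom n3$ quadrics, and it is linearized on Jacobians of genus $n-1$. For $n=3$ the normal form gives the four integrals and the four quadrics on the whole phase space, in closed form. Finally, the algebraic entropy of the map is shown to be exactly $2\log(\sqrt r+\sqrt{r-1})$, where $r=\lfloor n/2\rfloor$. Thus, algebraic integrability on the whole phase space is lost for all $n\ge4$. No proof relies on a computer.
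\end{abstract}

\section{Introduction}

Kahan's method \cite{K} discretizes a quadratic system $\dot x=Q(x)$ by the equation $\wt x-x=2\epsilon Q(x,\wt x)$, where $Q(\cdot,\cdot)$ is the polarization of $Q$ and the tilde marks the next time step. This equation is linear in $x$ and in $\wt x$, so it defines a birational map. Hirota and Kimura found that the resulting maps are integrable for the Euler and the Lagrange tops \cite{HK,KH}.

The Clebsch system was studied by Petrera, Pfadler and Suris \cite{PPS1}. They found four independent integrals of the discrete system and showed that each orbit lies on four quadrics in the six-dimensional phase space. They also conjectured that the method always preserves algebraic complete integrability, although they later expressed doubts about this \cite{PPS2}. Petrera and Suris \cite{PS} found a compact second integral, an invariant measure and further Hirota-Kimura bases; their complete sets of integrals still depend on computer algebra.

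The Clebsch system is the first member of an integrable family on $e(n)^*$, due to Perelomov \cite{Per}, see also \cite{RSTS}. A Lagrangian discretization of one flow of this family is given in \cite{S}. To our knowledge, the Hirota-Kimura type discretization has been studied for $n=3$ only. The purpose of the present paper is to find out, for every $n$, what becomes of the theorem of \cite{PPS1}.

Sect.~\ref{s:tools} collects the notions we need, and Sect.~\ref{s:results} states the results. In Sect.~\ref{s:normal} we derive the normal form on which all proofs rest. It is an extension of the discrete Neumann system of Veselov and Moser \cite{V,MV} by a skew-symmetric matrix $\rho$. In Sect.~\ref{s:integrals} we find the integrals and the invariant quadrics in two situations: for $\rho=0$ and any $n$, and for $n=3$ and any $\rho$. The latter is the case of \cite{PPS1}. In Sect.~\ref{s:entropy} we compute the algebraic entropy. The idea of reading off degrees from singularity patterns is Halburd's \cite{H}; see \cite{T} for a general treatment in terms of divisors. Open questions are listed in Sect.~\ref{s:concl}.

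\section{Hirota-Kimura bases and algebraic entropy}\label{s:tools}

We work over $\bbC$. Following \cite{PPS1}, a set of functions $\Phi=(\varphi_1,\ldots,\varphi_l)$ is a {\em HK-basis} for a map $f$ if on each general orbit some non-trivial combination $\sum c_i\varphi_i$ vanishes. The vectors $c$ with this property form the {\em null-space} of $\Phi$ for this orbit.

The {\em dynamical degree} of a birational map $f$ is $\delta(f)=\lim(\deg f^m)^{1/m}$, and $\log\delta(f)$ is its {\em algebraic entropy} \cite{BV}. We use two known facts.
\begin{itemize}
\item[(D1)] The number $\delta(f)$ is a birational invariant \cite{DS}. On any smooth projective model it equals $\lim\big(\max_i\deg(h_i\circ f^m)\big)^{1/m}$. Here the $h_i$ generate the function field, and $\deg h$ is the degree of the polar divisor of $h$ with respect to an ample class.
\item[(D2)] If $f$ preserves each fibre of a rational fibration with irreducible general fibre, then $\delta(f)$ is the dynamical degree of the restriction of $f$ to a very general fibre. This is \cite[Theorem 1.1]{DN} with the identity map on the base.
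\end{itemize}
By (D2), a map which acts by translations on the fibres of a fibration into abelian varieties has zero entropy.

We identify a prime divisor $V$ on a smooth model with its valuation $\ord_V$. A birational map $g$ acts on such valuations by $\ord_{g(V)}h=\ord_V(h\circ g)$. If $g$ maps a dense open part of $V$ regularly and injectively into a prime divisor $V'$ of some smooth model, then $g(V)=V'$.

\section{Hirota-Kimura type discretization of the $n$-dimensional Clebsch system}\label{s:results}

\subsection{Clebsch system}

We write $\la a,b\ra=\sum a_ib_i$, $|a|^2=\la a,a\ra$ and $a\wedge b=ab^{\rm T}-ba^{\rm T}$, and we identify skew-symmetric matrices with bivectors. Throughout, $n\ge3$ and $\Omega={\rm diag}(\omega_1,\ldots,\omega_n)$ has pairwise distinct entries. The Clebsch system is
\begin{equation}\label{cont}
\dot M=p\wedge\Omega p,\qquad \dot p=Mp,\qquad M\in so(n),\quad p\in\bbC^n .
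\end{equation}
Among its integrals are
\[
I_i=p_i^2+\sum_{j\ne i}\frac{M_{ij}^2}{\omega_i-\omega_j}.
\]
On the invariant variety $p\wedge M=0$, of dimension $2n-1$, it reduces to the Neumann system on a sphere.

\subsection{Discrete equations of motion}

The map $f:(M,p)\mapsto(\wt M,\wt p)$ is defined by
\begin{equation}\label{dC}
\wt M-M=\epsilon(p\wedge\Omega\wt p+\wt p\wedge\Omega p),\qquad
\wt p-p=\epsilon(\wt Mp+M\wt p).
\end{equation}
For $n=3$ and $m=(M_{23},M_{31},M_{12})$ this is the discrete Clebsch system of \cite{PPS1}. The scaling $(M,p)\mapsto(\epsilon M,\epsilon p)$ removes any $\epsilon\ne0$, so we put $\epsilon=1$. Set
\begin{equation}\label{lamu}
\lambda=\lambda(p)=\frac{1-\la p,\Omega p\ra}{|p|^2},\qquad
\mu=\frac{1+\la p,\Omega\wt p\ra}{\la p,\wt p\ra},\qquad
A_i=\frac{\mu-\omega_i}{\lambda+\omega_i}.
\end{equation}

\subsection{Integrability}

\begin{theorem}\label{th1}
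For every $n$, the functions $\lambda$ and $\mu$ are independent integrals of $f$. For odd $n$ there is a third independent integral $\gamma$, defined in \eqref{gamma} below.
\end{theorem}

For $n=3$, the integral $1/\lambda$ is due to \cite{PPS1}, and $1/\mu$ to \cite{PS}.

Now let $p,\wt p$ be any two vectors with $\lambda(p)=\lambda(\wt p)$, and define $\mu$ by \eqref{lamu}. Denote by $\mathcal N$ the closure of the set of all points $(M,p)$ with
\begin{equation}\label{N}
M=\frac{(\lambda+\Omega)\wt p\wedge(\mu-\Omega)p}{\lambda+\mu}.
\end{equation}

\begin{theorem}\label{th2}
For every $n$, the variety $\mathcal N$ is irreducible, has dimension $2n-1$, and is invariant under $f$. The restriction of $f$ to $\mathcal N$ has the following properties.
\begin{itemize}
\item[(a)] The functions
\begin{equation}\label{F}
F_i=(\lambda+\omega_i)p_i^2+\sum_{j\ne i}\frac{\lambda+\mu}{A_i+A_j}\,
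\frac{M_{ij}^2}{\omega_i-\omega_j}
\end{equation}
are integrals. Exactly $n$ of $\lambda,\mu,F_1,\ldots,F_n$ are independent.
\item[(b)] The monomials $p_i^2$, $M_{ij}^2$, $p_iM_{jk}$ (with distinct $i,j,k$) and $1$ form a HK-basis. Its null-space has dimension at least $n+\binom n3$.
\item[(c)] Modulo sign changes of the coordinate axes, a general level set of these integrals is birational to the Jacobian of a hyperelliptic curve of genus $n-1$, and $f$ acts on it by a translation.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th3}
For $n=3$, the functions $\mathcal F_i$ given in \eqref{calF} are integrals of $f$ on the whole phase space, and $\lambda,\mu,\gamma,\mathcal F_1$ are independent. A general orbit lies on four linearly independent quadrics spanned by $p_i^2$, $m_i^2$, $m_ip_i$ and $1$.
\end{theorem}

The existence of four integrals and four quadrics is the result of \cite{PPS1}. What Theorem~\ref{th3} adds is their closed form and a proof by hand. The next theorem shows that this case is exceptional.

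\begin{theorem}\label{th4}
Let $r=\lfloor n/2\rfloor$. For every $n\ge3$ and all pairwise distinct $\omega_i$,
\[
\delta(f)=\big(\sqrt r+\sqrt{r-1}\,\big)^2 .
\]
Thus $\delta(f)=1$ for $n=3$, $\delta(f)=3+2\sqrt2$ for $n=4,5$, $\delta(f)=5+2\sqrt6$ for $n=6,7$, and so on. In particular, for $n\ge4$ the map $f$ is not algebraically completely integrable.
\end{theorem}

\paragraph{Remark.} If the step is restored, $\lambda$ and $\mu$ both behave like $1/(\epsilon^2|p|^2)$ as $\epsilon\to0$. Then $F_i$ tends to $I_i/|p|^2$. The relation $(\mu-\Omega)p\wedge M=0$, valid on $\mathcal N$, tends to $p\wedge M=0$.

\section{Normal form}\label{s:normal}

\subsection{Change of variables}

By \eqref{dC} and the skew-symmetry of $M$ and $\wt M$,
\[
|\wt p|^2-|p|^2=\la\wt p+p,\wt Mp+M\wt p\ra=\la\wt p,(\wt M-M)p\ra
=|\wt p|^2\la p,\Omega p\ra-|p|^2\la\wt p,\Omega\wt p\ra .
\]
This says that $\lambda(\wt p)=\lambda(p)$.

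Fix numbers $\lambda,\mu$ such that $k=\lambda+\mu\neq0$ and $G=\lambda+\Omega$ is invertible. The matrix $A={\rm diag}(A_i)$ satisfies $1+A=kG^{-1}$. Choose a diagonal square root of $G$ and put
\[
x=G^{1/2}p,\qquad W=k\,G^{-1/2}MG^{-1/2}.
\]
Since $A_i-A_j=k(\omega_j-\omega_i)/(G_iG_j)$, equations \eqref{dC} become
\begin{equation}\label{dCx}
\wt W-W=Ax\wedge\wt x+A\wt x\wedge x,\qquad (1+A)(\wt x-x)=\wt Wx+W\wt x .
\end{equation}
The numbers $\lambda,\mu$ are the values of the functions \eqref{lamu} exactly when
\begin{equation}\label{constr}
|x|^2=|\wt x|^2=\la x,A\wt x\ra=1 .
\end{equation}
The first equation in \eqref{dCx} says that there is a skew-symmetric matrix $\rho$ with
\begin{equation}\label{Wrho}
W=\rho-Ax\wedge\wt x,\qquad \wt W=\rho+A\wt x\wedge x .
\end{equation}
By \eqref{constr} and \eqref{Wrho}, we have $\wt Wx+W\wt x=\rho(x+\wt x)+(1+A)(\wt x-x)$. So the second equation in \eqref{dCx} reads $\rho(x+\wt x)=0$.

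We write $y$ for $\wt x$ and introduce
\begin{align*}
B&=\{(x,y):\ |x|^2=|y|^2=\la x,Ay\ra=1\},\\
X&=\{(x,y,\rho):\ (x,y)\in B,\ \ x+y\ne0,\ \ \rho(x+y)=0\}.
\end{align*}
Then $\dim B=2n-3$, and $X$ is a vector bundle of rank $\binom{n-1}2$ over an open part of $B$. Hence $X$ has dimension two less than the phase space.

The conditions $k\neq0$, $\det G\ne0$, $x+y\ne0$ hold at a general point of the graph of $f$, as one sees near the origin. Every fibre of $(\lambda,\mu)$ on this part of the graph embeds into the corresponding $X$. By the dimension count, $\lambda$ and $\mu$ are independent. We may therefore assume from now on that
\begin{equation}\label{gen}
1,\ A_1^2,\ldots,A_n^2\quad\text{are pairwise distinct and non-zero.}
\end{equation}

Write $x=\xi/t'$, $y=\eta/t$, and let $\overline B\subset\bbP^n\times\bbP^n$ be given by
\[
|\xi|^2=t'^2,\qquad |\eta|^2=t^2,\qquad \la\xi,A\eta\ra=tt'.
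\]
At a singular point of $\overline B$, the vector $(t,\eta)$ would be an eigenvector of ${\rm diag}(1,A^2)$ with $|\eta|^2=t^2$. This is excluded by \eqref{gen}. So $\overline B$ is a smooth ample divisor in a product of two quadrics, and it is irreducible. Consequently, $X$ is smooth and irreducible, and {\em a general level set of $(\lambda,\mu)$ is birational to $X$}.

\subsection{One step of the map}

On $X$ we put
\[
s=x+y,\qquad u=Ay,\qquad \tau=\la u,s\ra=1+\la y,Ay\ra,\qquad
\Delta=\det\begin{pmatrix}\tau-\rho&-u\\ u^{\rm T}&0\end{pmatrix}.
\]

\begin{prop}\label{step}
If $\tau\Delta\ne0$, there is exactly one pair $(z,\rho')$ such that
\begin{equation}\label{nf}
(y,z,\rho')\in X,\qquad \rho'=\rho+u\wedge(x+z).
\end{equation}
The vector $w=x+z$ is found, together with a scalar $\nu$, from the linear system
\begin{equation}\label{L}
(\tau-\rho)w-\nu u=2\rho y,\qquad \la u,w\ra=2 .
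\end{equation}
\end{prop}
{\bf Proof.} Put $\zeta=z-x=w-2x$. Since $\rho y=-\rho x$, system \eqref{L} is equivalent to
\begin{equation}\label{L2}
(\tau-\rho)\zeta-\nu u=-2\tau x,\qquad\la u,\zeta\ra=0 ,
\end{equation}
and its first equation can be written as $\rho\zeta=\tau w-\nu u$. If $\la u,z\ra=1$ and $\rho'=\rho+u\wedge w$, then
\begin{equation}\label{aux}
\rho'(y+z)=\rho\zeta-\tau w+\la w,y+z\ra u .
\end{equation}
Hence \eqref{nf} implies \eqref{L}.

Conversely, let $(w,\nu)$ be the unique solution of \eqref{L}. Then $\la u,z\ra=1$, and
\[
0=\la\zeta,\rho\zeta\ra=\tau(|z|^2-|x|^2),
\]
so $|z|=|x|$ in the sense that $|z|^2=1$. By \eqref{aux}, the vector $\rho'(y+z)$ is a multiple of $u$. It is orthogonal to $y+z$, while $\la u,y+z\ra=\tau\neq0$. Therefore it vanishes, and $y+z\ne0$. \hfill$\Box$

\medskip
We denote by $\varphi$ the birational map $(x,y,\rho)\mapsto(y,z,\rho')$ of $X$.

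Write $\rho^{[j]}=\rho^{\wedge j}/j!$. Then
\begin{equation}\label{Delta}
\Delta=\sum_{j\ge0}\tau^{n-1-2j}\,|u\wedge\rho^{[j]}|^2 .
\end{equation}
Indeed, by orthogonal invariance it suffices to check this for $u$ proportional to $e_n$. There it is the expansion of the characteristic polynomial of a skew-symmetric matrix in squares of Pfaffians.

For odd $n=2r+1$, the condition $\rho s=0$ implies that $\rho^{[r]}$ is proportional to the Hodge dual of $s$. This defines a regular function $\gamma$ on $X$:
\begin{equation}\label{gamma}
\rho^{[r]}=\gamma\,{*s},\qquad\text{so that}\qquad u\wedge\rho^{[r]}=\gamma\tau\,e_1\wedge\ldots\wedge e_n .
\end{equation}
Another choice of $G^{1/2}$ can only change the sign of $\gamma$, so $\gamma^2$ is rational in $(M,p)$. From \eqref{Delta} we get, for all $n$,
\begin{equation}\label{P}
\Delta=\tau^{n+1-2r}P,\qquad
P=\sum_{j=0}^{r-1}\tau^{2(r-1-j)}|u\wedge\rho^{[j]}|^2+
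\begin{cases}0,&n\text{ even},\\ \gamma^2,&n\text{ odd}.\end{cases}
\end{equation}

\noindent{\bf Proof of Theorem \ref{th1}.} Equation \eqref{nf} gives $\rho+Ay\wedge x=\rho'-Ay\wedge z$. By \eqref{Wrho}, the solution of \eqref{dC} encoded by $(y,z,\rho')$ starts where the one encoded by $(x,y,\rho)$ ends. Both have the same $\lambda$ and $\mu$. So $\mu$ is an integral, and $\varphi$ represents $f$ on the level set.

For odd $n$ we have $u\wedge\rho'^{[r]}=u\wedge\rho^{[r]}$ and $\la u,y+z\ra=\tau$. Hence $\gamma\circ\varphi=\gamma$ by \eqref{gamma}. Clearly $\gamma$ is not constant on $X$. \hfill$\Box$

\section{Integrals and invariant quadrics}\label{s:integrals}

In the new variables, the functions \eqref{F} are
\[
F_i=x_i^2-\sum_{j\ne i}\frac{W_{ij}^2}{A_i^2-A_j^2}.
\]
From \eqref{Wrho} we have
\begin{align*}
\wt W_{ij}-W_{ij}&=(A_i-A_j)(x_iy_j+y_ix_j),\\
\wt W_{ij}+W_{ij}&=2\rho_{ij}+(A_i+A_j)(y_ix_j-x_iy_j).
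\end{align*}
Multiply these equations and use $\sum_j(y_i^2x_j^2-x_i^2y_j^2)=y_i^2-x_i^2$. The result is
\begin{equation}\label{dF}
\wt F_i-F_i=-2\sum_{j\ne i}\rho_{ij}\,\frac{x_iy_j+y_ix_j}{A_i+A_j}.
\end{equation}

\subsection{The invariant variety $\mathcal N$}

{\bf Proof of Theorem \ref{th2}.} By \eqref{Wrho}, equation \eqref{N} means $\rho=0$. So each pair $(p,\wt p)$ in the definition of $\mathcal N$ gives a solution of \eqref{dC}. These pairs form a hypersurface in $\bbC^{2n}$, which is irreducible because it is fibred over the $\lambda$-line in products of irreducible quadrics.

For $\wt p=p$, formula \eqref{N} gives $M=\Omega p\wedge p$. Thus $\mathcal N$ has points near the origin, where \eqref{dC} is uniquely solvable. It follows that at a general point of $\mathcal N$ the map $f$ is regular and $\wt p$ is determined by $(M,p)$. Hence $\dim\mathcal N=2n-1$.

For $\rho=0$, Proposition~\ref{step} gives $\rho'=0$ and
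\begin{equation}\label{MV}
x+z=\frac{2Ay}{|Ay|^2}.
\end{equation}
So $\mathcal N$ is invariant.

(a) The $F_i$ are integrals by \eqref{dF}. Since $W=-Ax\wedge y$, they satisfy
\begin{equation}\label{rel}
\sum_iF_i=1,\qquad \sum_iA_i^2F_i=|Ax|^2-|Ax\wedge y|^2=1 .
\end{equation}
At $x=e_1$ we have $y_1=1/A_1$ and $F_j=A_1^2y_j^2/(A_1^2-A_j^2)$ for $j\ge2$. The only restriction on $y_2,\ldots,y_n$ is $|y|^2=1$. Hence the $F_i$ take on $B$ all values allowed by \eqref{rel}, and exactly $n-2$ of them are independent on $B$.

(b) Each orbit lies on the $n$ quadrics $F_i={\rm const}$. By \eqref{N}, it also lies on the $\binom n3$ quadrics
\[
(\mu-\omega_i)p_iM_{jk}+(\mu-\omega_j)p_jM_{ki}+(\mu-\omega_k)p_kM_{ij}=0,\qquad i<j<k .
\]
Each of these quadrics contains a monomial that is absent from all the others.

(c) Equation \eqref{MV} is the discrete Neumann system $A^{-1}(x+z)\parallel y$ of \cite{V,MV}. Put $v=A^{-1}y-\la x,A^{-1}y\ra x$ and $a_i=A_i^{-2}$. Then $x\wedge v=-A^{-1}WA^{-1}$, and
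\[
F_i=x_i^2+\sum_{j\ne i}\frac{(x_iv_j-x_jv_i)^2}{a_i-a_j}
\]
are the standard integrals of the Neumann system. The map $(x,y)\mapsto(x,v)$ is birational from $B$ onto the hypersurface $\sum A_i^2F_i=1$ in the tangent bundle of the sphere. Indeed, $y$ is recovered from $Ax\wedge y=-W$ and $\la Ax,y\ra=1$, and then $|y|^2=1$ is the second relation in \eqref{rel}.

Define $c_1,\ldots,c_{n-1}$ by
\[
\sum_i\frac{F_i}{\theta-a_i}=\frac{\prod_j(\theta-c_j)}{\prod_i(\theta-a_i)} .
\]
We use the following classical result \cite{Mum,V,MV}; see \cite[Sect.~2]{FJ} for a summary. If all $a_i,c_j$ are distinct, the level set of the $F_i$, modulo sign changes, is an open subset of the Jacobian of the genus $n-1$ curve branched at the $a_i$, the $c_j$ and $\infty$. The discrete Neumann map acts on it by a translation.

In our case the only constraint on the $c_j$ is $\prod c_j=\prod a_i$, which comes from \eqref{rel}. Since $n-1\geq2$, the $a_i,c_j$ are distinct on a general level set. \hfill$\Box$

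\subsection{The case $n=3$}

{\bf Proof of Theorem \ref{th3}.} Now $(\rho_{23},\rho_{31},\rho_{12})=\gamma s$, and \eqref{nf} takes the form
\[
\gamma(z-x)=Ay\times(z+x).
\]
For $\ell=(W_{23},W_{31},W_{12})$, formulas \eqref{Wrho} read $\ell=\gamma s-Ax\times y$ and $\wt\ell=\gamma s+Ay\times x$. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$, and put
\[
N_i=\ell_ix_i-\gamma x_i^2,\qquad T_i=x_iy_jy_k+y_ix_jx_k .
\]
Direct substitution gives
\[
\wt N_i-N_i=A_jT_k-A_kT_j,\qquad s_k(x_iy_j+y_ix_j)=T_i+T_j .
\]
Therefore \eqref{dF} becomes
\begin{align*}
\wt F_i-F_i&=-2\gamma\left(\frac{T_i+T_j}{A_i+A_j}-\frac{T_i+T_k}{A_i+A_k}\right)\\
&=-2\gamma\,\frac{(A_kT_i-A_iT_k)+(A_iT_j-A_jT_i)-(A_jT_k-A_kT_j)}{(A_i+A_j)(A_i+A_k)} .
\end{align*}
The numerator is the increment of $N_j+N_k-N_i$. Hence
\begin{equation}\label{calF}
\mathcal F_i=F_i+\frac{2\gamma\,(N_j+N_k-N_i)}{(A_i+A_j)(A_i+A_k)}
\end{equation}
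are integrals. They do not depend on the choice of $G^{1/2}$. Moreover,
\[
\sum_i A_iN_i=\la Ax,\ell\ra-\gamma\la Ax,x\ra=\gamma .
\]

For fixed $\lambda,\mu,\gamma$, the equations $\mathcal F_i={\rm const}$ and $\sum A_iN_i=\gamma$ are four quadrics of the required form. They are linearly independent for $\gamma=0$, and thus for general $\gamma$. Finally, $\gamma$ is the fibre coordinate of $X\to B$, and $\mathcal F_1|_{\gamma=0}=F_1$ is not constant on $B$. So $\lambda,\mu,\gamma,\mathcal F_1$ are independent. \hfill$\Box$

\section{Algebraic entropy}\label{s:entropy}

By (D2), it suffices to find $\delta(\varphi)$ under assumption \eqref{gen}.

\subsection{Two involutions}

We have $\varphi=\sigma\circ\iota$, where
\[
\sigma(x,y,\rho)=(y,x,-\rho),\qquad \iota(x,y,\rho)=(z,y,-\rho').
\]
The map $\sigma$ is a regular involution of $X$. The functions $\tau,\Delta,P$ are invariant under $\iota$ by \eqref{Delta}, and conditions \eqref{nf} are symmetric under $(x,\rho)\leftrightarrow(z,-\rho')$. So $\iota$ is a regular involution of the open set $\{\tau P\ne0\}$. It permutes the prime divisors of $X$ other than the components of
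\[
T=\{\tau=0\},\qquad D=\{P=0\}.
\]
We need three elementary observations.

\smallskip
(i) {\em The divisor $T$ is reduced and irreducible, and $|s|^2\not\equiv0$ on $T$.}

The set $C=\{y:|y|^2=1,\ \tau=0\}$ is the affine part of a smooth intersection of two quadrics, so it is irreducible. At a general $y\in C$ we have $|u|^2\ne0,1$, and $u$ is not parallel to $y$. Then $x$ runs over the smooth quadric $|x|^2=\la u,x\ra=1$, on which $|s|^2=2+2\la x,y\ra$ is not constant.

\smallskip
(ii) {\em The function $P$ has degree $e=2\lfloor(n-1)/2\rfloor$ in $\rho$. Its part of top degree vanishes identically only on fibres over a set of codimension at least two in $B$.}

For odd $n$ this part is $\gamma^2$. For even $n$ we have $\rho^{[r-1]}=*(s\wedge a)$ with an arbitrary vector $a$, and the top part is $|\tau a-\la u,a\ra s|^2$. It vanishes for all $a$ only if $\tau=|s|^2=0$.

\smallskip
(iii) {\em The functions $P\zeta$ and $P\nu$ are regular on $X$, and $P\zeta$ has degree at most $n-2$ in $\rho$.}

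Apply Cramer's rule to \eqref{L2}, whose right-hand side is divisible by $\tau$. For even $n$ this is enough, since $\Delta=\tau P$. For odd $n$, the matrix of the system is on $T$ a singular skew-symmetric matrix of even size. Its corank there is at least two, so all its cofactors are divisible by $\tau$; and $\Delta=\tau^2P$. The cofactors entering $\zeta$ contain the last row and the last column, which gives the bound on the degree.

\subsection{Divisors at infinity}

The vector $\hat s=t\xi+t'\eta$ is proportional to $s$. It vanishes on $\overline B$ only in codimension at least two, namely for $t=t'=0$ and on $\Sigma=\{x=-y\}\cong C$. Over the set $\{\hat s\ne0\}$, take the vector bundle of skew-symmetric $\rho$ with $\rho\hat s=0$, and add to each fibre its hyperplane at infinity. Call the result $\overline X$. The complement of $X$ in $\overline X$ consists of three prime divisors
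\[
E_x=\{x=\infty\},\qquad E_y=\{y=\infty\},\qquad E_\rho=\{\rho=\infty\}.
\]
The involution $\sigma$ interchanges $E_x$ and $E_y$, and it preserves $E_\rho$.

There is a second way of letting $y$ tend to infinity, in which $W=\rho-Ax\wedge y$ stays finite instead of $\rho$. In terms of $W$, the condition $\rho s=0$ reads
\[
W(tx+\eta)=(1+\la x,Ax\ra)\eta-(t+\la x,\eta\ra)Ax .
\]
The right-hand side is orthogonal to $tx+\eta$, for $t=0$ by continuity. So the solutions $W$ form an affine bundle over the part of $\overline B$ where $x$ is finite and $\hat s\neq0$. This is another smooth model of $X$. We denote its prime divisor $\{t=0\}$ by $H_y$, and put $H_x=\sigma(H_y)$.

Finally, blow up $\Sigma$ in $B$. The direction of $s$ is well defined on the blow-up, so the bundle $X$ extends to it. Let $Z$ be the part of the extended bundle over the exceptional divisor. It is a prime divisor with $\sigma(Z)=Z$, and $x,y,\rho$ are regular on it.

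\begin{prop}\label{div}
The involution $\iota$ acts on these divisors as follows.
\begin{itemize}
\item[(a)] $\iota(T)=T$ for odd $n$, and $\iota(T)=Z$ for even $n$.
\item[(b)] The divisor $D$ is reduced and irreducible, and $\iota(D)=H_x$.
\item[(c)] Each of $H_y$, $E_y$, $E_x$, $E_\rho$ is invariant. The orders of $P$ along them are $-(4r-2)$, $-(4r-2)$, $0$, $-e$, respectively.
\end{itemize}
\end{prop}
{\bf Proof.} {\em Step 1: the divisor $T$, odd $n$.} By (ii) and (iii), $z$ and $\rho'$ are regular at a general point of $T$. Moreover, $\zeta\to0$ when $\rho$ is scaled to infinity, because $e=n-1$. Hence $y+z=s+\zeta$ does not vanish identically on $T$. So $\iota$ sends a general point of $T$ to a point of $X$ with $\tau=0$ and $P\neq0$. There $\iota$ is again regular, and therefore $\iota(T)=T$.

\smallskip
{\em Step 2: the divisor $T$, even $n$.} At a general point of $T$ the determinant $\Delta$ has a simple zero. So the kernel of the matrix of \eqref{L2} is one-dimensional, spanned by $(s,0)$. Thus $\zeta=\beta s$ and $\nu=0$ on $T$.

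Take the scalar product of \eqref{L2} with $s$ and cancel $\tau$. This gives $\la s,\zeta\ra=\nu-|s|^2$, whence $\beta=-1$ and $z=-y$ on $T$. It follows that $y+z=\tau b$, where $b$ is regular and $\la u,b\ra=1$. So $\iota$ maps a general point of $T$ into $Z$.

This map is generically injective. Indeed, on $T$ we have $\rho'=\rho+u\wedge(x-y)$, so $\rho's=0$. Also $\rho'b=0$, and $u\wedge\rho'^{[r-1]}\neq0$ since $P\ne0$. Hence $\ker\rho'$ is spanned by $s$ and $b$, and the line $\bbC s=\ker\rho'\cap u^\perp$ is determined by $(y,\rho')$. The equation $|s|^2=2\la s,y\ra\ne0$ fixes $s$ on this line. This determines $x$ and $\rho$.

\smallskip
{\em Step 3: the divisor $D$.} By (ii), every component of $D$ dominates $B$. So we may assume that $\tau\neq0$ and $|u|^2\ne0,1$. Then $\bbC^n=u^\perp\oplus\bbC s$, and $\rho$ is determined by the compression $R$ of $\rho/\tau$ to $u^\perp$. Here $R$ is an arbitrary skew-symmetric operator on $u^\perp$, independent of $x$. With $x^\perp$ the orthogonal projection of $x$ to $u^\perp$, we have
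\[
\Delta=\tau^{n-1}|u|^2\det(1-R),\qquad \zeta=-2(1-R)^{-1}x^\perp .
\]
A general skew-symmetric matrix has simple spectrum, so $\det(1-R)$ has no multiple factors. Thus $D$ is reduced.

At a general point of any component of $D$, the kernel of $1+R$ is spanned by a single vector $\alpha$. It satisfies $|\alpha|^2=-\la\alpha,R\alpha\ra=0$. We also have $\la\alpha,x\ra\ne0$, because the vectors $x^\perp$ span $u^\perp$ as $x$ varies. So $x^\perp$ is not in the image of $1-R$, and $z$ has a pole.

The $W$-coordinate of $\varphi(x,y,\rho)$ is $W'=\rho'-u\wedge z=\rho+u\wedge x$, which is regular. Hence $\varphi$ maps a general point of the component into $H_y$.

To see that this map is generically injective, fix $(y,W')$. This determines $R$. The condition $\rho s=0$ becomes
\[
W'(x+y)+\tau x=(1+\la x,y\ra)u .
\]
Two solutions with $\la u,x\ra=1$ differ by an element of $\ker(1+R)$, that is, by $c\alpha$. If both are unit vectors, then $2c\la\alpha,x\ra=0$, so $c=0$.

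Thus $\varphi$ sends every component of $D$ to $H_y$. Since $\varphi$ is birational, there is only one component, and $\iota(D)=\sigma(H_y)=H_x$.

\smallskip
{\em Step 4: the divisors $H_y$ and $E_y$.} Near either of them, $x$ and $t\rho$ are regular, and $t^2\tau=\la\eta,A\eta\ra+t^2$. We work on the dense open part where $\la\eta,A\eta\ra\ne0$ and $|A\eta|^2\ne0$. Put $w=tw_1$ and $\nu=t^2\tau\nu_1$, and use $\rho y=-\rho x$. System \eqref{L} turns into
\[
\Big(1-\frac\rho\tau\Big)w_1-\nu_1A\eta=-\frac{2\rho x}{t\tau},\qquad\la A\eta,w_1\ra=2 .
\]
Its coefficients are regular, $\rho/\tau=O(t)$, and its determinant at $t=0$ is $|A\eta|^2$. So $w_1$ is regular, and
\[
z=-x+tw_1,\qquad \rho'=\rho+A\eta\wedge w_1 .
\]
This shows that $\iota$ is regular on our open part of $E_y$ and preserves it. The $W$-coordinate of $\iota(x,y,\rho)$ is
\[
-\rho'-Az\wedge y=-W-A\eta\wedge w_1-Aw_1\wedge\eta ,
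\]
so the same holds for $H_y$. In both cases $\Delta=\tau^{n-1}|u|^2(1+O(t))$. Therefore $P=\tau^{2r-2}|u|^2(1+O(t))$, which has order $-(4r-2)$.

\smallskip
{\em Step 5: the divisors $E_x$ and $E_\rho$.} On $E_x$ the coefficients of \eqref{L} are regular. Its determinant does not vanish identically there, since $\Delta=\tau^{n-1}|u|^2$ for $\rho=0$. So $w$ and $\rho'$ are regular where $\tau\Delta\ne0$, and $z=w-x$ has the opposite pole to $x$. Hence $\iota(E_x)=E_x$, and $P$ has order $0$.

Along $E_\rho$ the function $P$ has a pole of order $e\ge n-2$. By (iii), $z$ is regular at a general point, and $\rho'=\rho+O(1)$. Since $\tau$ and $P$ are invariant, the image is again a point of $E_\rho$ where $\tau$ and the top part of $P$ are non-zero. So $\iota$ is regular there too, and $\iota(E_\rho)=E_\rho$. \hfill$\Box$

\subsection{Counting degrees}

{\bf Proof of Theorem \ref{th4}.} We first assign degrees to the prime divisors of $\overline X$. Let $Y$ be the projective completion of the vector bundle $\Lambda^3\bbC^n\otimes\mathcal O(-1,-1)$ over $\overline B$. Contraction with $\hat s$ defines a rational map $\pi:Y\dashrightarrow\overline X$. Outside a set of codimension two, $\pi$ is a smooth surjective morphism. The variety $Y$ is smooth, projective, and birational to a product $X\times\bbP^l$.

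Fix an ample class on $Y$. For a prime divisor $V$ of $\overline X$, let $\deg V>0$ be the degree of $\pi^*V$. Every non-zero rational function $h$ on $X$ satisfies
\begin{equation}\label{prod}
\sum_V\ord_V(h)\deg V=0 .
\end{equation}
Let $\deg h$ be the degree of the polar part of this sum. Apply (D1) and (D2) to $\varphi\times{\rm id}$ on $Y$. We see that $\delta(\varphi)$ is the growth rate of $\max\deg(h\circ\varphi^m)$, where $h$ runs over the entries of $x,y,\rho$.

Let $\mathcal P$ consist of all prime divisors of $X$, of $H_x$ and $H_y$, and, for even $n$, of $Z$. By Proposition~\ref{div}, the set $\mathcal P$ is invariant under $\iota$ and $\sigma$, and so is $\{E_x,E_y,E_\rho\}$. The map $\varphi$ acts by
\[
D\mapsto H_y\mapsto H_x\mapsto\sigma(D),\qquad E_x\leftrightarrow E_y,\qquad E_\rho\mapsto E_\rho .
\]
Recall that $P\circ\iota=P$. Hence $P$ has order $1$ along $D$ and $H_x$, order $-(4r-2)$ along $H_y$, and order $0$ along all other members of $\mathcal P$.

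Put $d_m=\deg\varphi^{-m}(H_y)$ if $\varphi^{-m}(H_y)$ is a prime divisor of $X$, and $d_m=0$ otherwise. Then $d_{-1}=d_0=0$. Formula \eqref{prod} for $h=P\circ\varphi^m$ reads
\begin{equation}\label{rec}
d_{m+1}-(4r-2)\,d_m+d_{m-1}=e\deg E_\rho+(4r-2)\deg\varphi^{-m}(E_y).
\end{equation}
The right-hand side is positive and $2$-periodic in $m$. The larger root of $\Lambda^2-(4r-2)\Lambda+1=0$ is
\[
\Lambda=\big(\sqrt r+\sqrt{r-1}\,\big)^2 .
\]
Solving \eqref{rec}, we find that for large $m$ the number $d_m$ lies between two positive multiples of $\Lambda^m$ if $r\ge2$, and of $m^2$ if $r=1$.

Among the members of $\mathcal P$, only $H_x$ and $H_y$ are poles of the entries of $x,y,\rho$. The divisors $E_x,E_y,E_\rho$ contribute a bounded amount to the degrees. Some entry of $y$ does have a pole along $H_y$. Therefore
\[
d_m\le\max_h\deg(h\circ\varphi^m)\le {\rm const}\cdot(d_m+d_{m-1}+1),
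\]
and $\delta(f)=\delta(\varphi)=\Lambda$. For $n\ge4$ we have $\Lambda>1$, which by (D2) excludes algebraic complete integrability. \hfill$\Box$

\paragraph{Remark.} The proof shows why $n=3$ is special. In every dimension the singularities of $\varphi$ are confined. However, the denominator $P$ contains the factor $\tau^{2r-2}$ in its leading term as $y\to\infty$. This factor turns the coefficient $2$ in \eqref{rec} into $4r-2$, and it is absent only for $r=1$.

\section{Conclusions}\label{s:concl}

For the Hirota-Kimura type discretization of the Clebsch system on $e(n)^*$ we obtained:
\begin{itemize}
\item a normal form and two integrals for all $n$, and a third integral for odd $n$;
\item complete integrability on a deformation of the variety $p\wedge M=0$, in every dimension, with explicit integrals and invariant quadrics;
\item the exact algebraic entropy, which vanishes if and only if $n=3$.
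\end{itemize}
In particular, the general conjecture of \cite{PPS1} fails for the Clebsch system itself as soon as $n\ge4$.

Two questions remain open. Positive entropy does not by itself exclude further rational integrals, and we have not proved that for $n\ge4$ all of them are functions of those in Theorem~\ref{th1}. We have also treated only the first flow \eqref{cont}. It would be interesting to know whether the higher Clebsch flows and the Manakov top on $so(n)$ have normal forms of the same kind.

\begin{thebibliography}{99}
\bibitem{BV} M.P.~Bellon, C.-M.~Viallet, Algebraic entropy, Commun. Math. Phys. 204 (1999), 425--437.
\bibitem{DN} T.-C.~Dinh, V.-A.~Nguy\^en, Comparison of dynamical degrees for semi-conjugate meromorphic maps, Comment. Math. Helv. 86 (2011), 817--840.
\bibitem{DS} T.-C.~Dinh, N.~Sibony, Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle, Ann. of Math. 161 (2005), 1637--1644.
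\bibitem{FJ} Yu.N.~Fedorov, B.~Jovanovi\'c, Continuous and discrete Neumann systems on Stiefel varieties as matrix generalizations of the Jacobi--Mumford systems, arXiv:1503.07053.
\bibitem{H} R.G.~Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, Proc. R. Soc. A 473 (2017), 20160831.
\bibitem{HK} R.~Hirota, K.~Kimura, Discretization of the Euler top, J. Phys. Soc. Japan 69 (2000), 627--630.
\bibitem{K} W.~Kahan, Unconventional numerical methods for trajectory calculations, unpublished lecture notes, 1993.
\bibitem{KH} K.~Kimura, R.~Hirota, Discretization of the Lagrange top, J. Phys. Soc. Japan 69 (2000), 3193--3199.
\bibitem{MV} J.~Moser, A.P.~Veselov, Discrete versions of some classical integrable systems and factorization of matrix polynomials, Commun. Math. Phys. 139 (1991), 217--243.
\bibitem{Mum} D.~Mumford, Tata Lectures on Theta II, Birkh\"auser, 1984.
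\bibitem{Per} A.M.~Perelomov, Some remarks on the integrability of the equations of motion of a rigid body in an ideal fluid, Funct. Anal. Appl. 15 (1981), 144--146.
\bibitem{PPS1} M.~Petrera, A.~Pfadler, Yu.B.~Suris, On integrability of Hirota-Kimura type discretizations. Experimental study of the discrete Clebsch system, Exp. Math. 18 (2009), 223--247; arXiv:0808.3345.
\bibitem{PPS2} M.~Petrera, A.~Pfadler, Yu.B.~Suris, On integrability of Hirota-Kimura type discretizations, Regul. Chaotic Dyn. 16 (2011), 245--289.
\bibitem{PS} M.~Petrera, Yu.B.~Suris, New results on integrability of the Kahan-Hirota-Kimura discretizations, arXiv:1805.12490.
\bibitem{RSTS} A.G.~Reyman, M.A.~Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in: Dynamical Systems VII, Springer, 1994.
\bibitem{S} Yu.B.~Suris, Integrable discretizations of some cases of the rigid body dynamics, arXiv:nlin/0105012.
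\bibitem{T} T.~Takenawa, Degree growth, orbit graphs, and functoriality for birational dynamical systems, arXiv:2606.29274.
\bibitem{V} A.P.~Veselov, Integrable discrete-time systems and difference operators, Funct. Anal. Appl. 22 (1988), 83--93.
\end{thebibliography}
\end{document}
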